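\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathrm{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\FS}{FS}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the decomposition theorem for real rank zero limits of Elliott--Thomsen building blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Liu's decomposition theorem for homomorphisms between Elliott--Thomsen building blocks. The finite dimensional part is defined by a formula inside the target algebra, so no pairing lemma, selection principle or correction at the endpoints is needed. The proof also relaxes the tolerance $1/6$ in the hypothesis to $1/2$, which is best possible.

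\medskip
\noindent{\sl Mathematics Subject Classification:} Primary 46L35; Secondary 46L05, 46L80.
\end{abstract}

\section*{Introduction}

Elliott classified AF algebras \cite{Ell1}, and later real rank zero limits of circle algebras \cite{Ell2}, by their K-theory. The extension to AH algebras of real rank zero in \cite{EG} and \cite{DG} depends on a decomposition theorem: up to a small error, a connecting map is the sum of a homomorphism with finite dimensional image and a map into a corner of small rank.

Liu \cite[Theorem 3.3]{Liu} proved such a theorem for the building blocks of Elliott and Thomsen \cite{ET}. It is used for classification in \cite{AELL} and \cite{ALZ}. Both papers rely on Liu's proof, and we know of no other. That proof works over the spectrum of the target algebra $B$. It compares the spectra of different fibres by Weyl's inequality and a generalized marriage lemma, and constructs projections locally. It then obtains global projections from the selection principle of \cite{DNNP}, and modifies them near the endpoints so that they belong to $B$. The selection principle needs a spare dimension, which leads to two cases. Both cases are treated once for the interior and once for the boundary of the spectrum of the domain.

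Our observation is that the hypothesis already supplies these projections. Let $h\in B$ be the image of a test function, and let $P$ be the spectral projection for $(\frac12,\infty)$ of a nearby self-adjoint element with finite spectrum. Then
$$
h\,(Ph^2P)^{-1}h \qquad(\text{inverse taken in } PBP)
$$
is a projection in $hBh$ of sufficient rank. This formula replaces all the work over the spectrum of $B$. In the domain, we treat the interior and the boundary together by means of one linear map from a finite dimensional algebra. The proof then uses only functional calculus, the list of irreducible representations of a building block, and the pigeonhole principle. It keeps Liu's test functions, and it covers arbitrary targets and non-unital maps \cite[Corollary 3.5]{Liu} at the same time.

Several ideas are borrowed. Discarding intervals that carry little spectrum comes from \cite[Lemma 2.21]{EG}, as it does in \cite{Liu}. The plan of finding a projection in one corner and spreading it by matrix units is also Liu's. We carry it out in the way Winter treats order zero maps into algebras of real rank zero \cite[1.3 and Lemma 2.4]{W}. For such targets, cutting by projections in hereditary subalgebras is a familiar method; compare \cite{EGLP}. The formula above is a variant of standard perturbation arguments; compare \cite[Theorem 2.6]{BP} and \cite[Proposition 2.2]{R}. Our contribution is to show that it gives the whole theorem, although $B$ need not have real rank zero and the tolerance is fixed.

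Section 1 fixes notation, Section 2 contains the one lemma we need, and Section 3 proves the theorem.

\section{Preliminaries}

\begin{definition}
Given finite dimensional $\C^*$-algebras $F_1=\bigoplus_{j=1}^pM_{k_j}$ and $F_2=\bigoplus_{i=1}^lM_{l_i}$ and unital homomorphisms $\varphi_0,\varphi_1:F_1\to F_2$, the associated \emph{Elliott--Thomsen building block} is
$$
A(F_1,F_2,\varphi_0,\varphi_1)=\{(f,a)\in C([0,1],F_2)\oplus F_1: f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.
$$
We allow $F_2=0$, and write $\mathcal C$ for the class of these algebras. Each is a finite direct sum of indecomposable members of $\mathcal C$, called its \emph{minimal blocks}.
\end{definition}

\begin{notation}\label{spec}
Let $A=A(F_1,F_2,\varphi_0,\varphi_1)$. We write $a(\theta_j)$ for the $j$th component of $a\in F_1$, and $f(t,i)$, $\varphi_0^i$, $\varphi_1^i$ for the $i$th components of $f(t)$, $\varphi_0$, $\varphi_1$. The irreducible representations of $A$ are the evaluations $g\mapsto g(\xi)$ at the points of
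$$
\Sp(A)=\{\theta_1,\dots,\theta_p\}\cup\coprod_{i=1}^l(0,1)_i ,
$$
where $g(\theta_j)=a(\theta_j)$ and $g(t,i)=f(t,i)$ for $g=(f,a)$. A homomorphism $\mu:A\to M_n$ is unitarily equivalent to a direct sum of such evaluations and a zero map. The points that occur, counted with multiplicity, form $\Sp\mu$.

If $e\in A$ is a projection, then $\rank e(t,i)$ is continuous in $t\in[0,1]$, and so depends only on $i$.
\end{notation}

\begin{notation}\label{test}
We recall the test functions of \cite[1.8]{Liu}. Let $\eta=1/m$ with $m$ a positive integer. For a nonempty closed set $X\subset[0,1]$ put
$$
u_X(t)=\max\{0,\,1-\dist(t,X)/\eta\}.
$$
Let $f_{11}^j\in F_1$ and $e_{11}^i\in F_2$ be the first matrix units of $M_{k_j}$ and $M_{l_i}$. The finite set $H(\eta)\subset A$ consists of the following positive contractions.

\emph{Type 1.} The elements $(f,f_{11}^j)$ with
$$
f(t,i)=u_{[0,a_i\eta]}(t)\,\varphi_0^i(f_{11}^j)+u_{[b_i\eta,1]}(t)\,\varphi_1^i(f_{11}^j),\qquad 1\le i\le l,
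$$
where $a_i,b_i$ are integers with $0\le a_i$ and $a_i+2\le b_i\le m$.

\emph{Type 2.} The elements $(u_Xe_{11}^i,0)$, where $X\subset[\eta,1-\eta]$ is a union of points $k\eta$ and intervals $[k\eta,(k+1)\eta]$ with $k$ an integer.
\end{notation}

\section{A perturbation result}

\begin{definition}
For a $\C^*$-algebra $B$, let $\FS(B)$ be the set of self-adjoint elements with finite spectrum. The algebra $B$ has \emph{real rank zero} if $\FS(B)$ is dense in $B_{sa}$ (see \cite[Theorem 2.6]{BP}).
\end{definition}

\begin{notation}
For subsets $F,S$ of $B$, the notation $F\subset_\varepsilon S$ means that $\dist(x,S)<\varepsilon$ for all $x\in F$. For a self-adjoint matrix $x$, let $\nu(x)=\dim\ker(1-x)$. The function $\nu$ is additive on direct sums and equals the rank on projections.
\end{notation}

\begin{lemma}\label{key}
Let $B$ be a unital $\C^*$-algebra, and let $h\in B_{sa}$ and $b\in\FS(B)$ satisfy $\|h-b\|<\frac12$. Then there is $y\in B_+$ such that $yh^2y=y$, and the projection $hyh$ satisfies
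$$
\rank\rho(hyh)\ge\nu(\rho(h))
$$
for every unital homomorphism $\rho:B\to M_n$.
\end{lemma}

\begin{proof}
Put $\delta=\|h-b\|$, and let $P\in B$ be the spectral projection of $b$ for $(\frac12,\infty)$. Then $PhP\ge(\frac12-\delta)P$, so
$$
Ph^2P\ge(PhP)^2\ge(\tfrac12-\delta)^2P .
$$
Let $y$ be the inverse of $Ph^2P$ in $PBP$, with $y=0$ if $P=0$. Then $yh^2y=y$, and $v=hy^{1/2}$ satisfies $v^*v=P$ and $vv^*=hyh$. Thus $\rank\rho(hyh)=\rank\rho(P)$.

If $\zeta$ is a unit vector with $\rho(P)\zeta=0$, then
$$
\langle\rho(h)\zeta,\zeta\rangle\le\langle\rho(b)\zeta,\zeta\rangle+\delta\le\tfrac12+\delta<1 .
$$
Hence $\rho(P)$ is injective on $\ker(1-\rho(h))$, which gives the inequality.
\end{proof}

\section{Decomposition theorem}

\begin{notation}\label{rk}
Ranks are measured as in \cite[3.2]{Liu}. Let $B=A(F_1',F_2',\varphi_0',\varphi_1')$ be a minimal block. Let $\rho$ be evaluation at $t=\frac12$, followed by the block diagonal inclusion of $F_2'$ in a full matrix algebra. (If $F_2'=0$, then $B$ is a full matrix algebra and $\rho$ is the identity.) For a projection $P\in B$, put $\rank P=\rank\rho(P)$. For general $B\in\mathcal C$, the rank has one coordinate for each minimal block, and ranks are compared coordinatewise.
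\end{notation}

\begin{theorem}\label{dc}
Let $A\in\mathcal C$, let $G\subset A$ be finite, and let $J,L$ be positive integers. There is $\eta>0$ with the following property. If $B\in\mathcal C$ and $\phi:A\to B$ is a homomorphism with
$$
\phi(H(\eta))\subset_{1/2}\FS(B),
$$
then there are a projection $q\in B$ with $1-q\le\phi(1)$ and a unital homomorphism $\psi:A\to(1-q)B(1-q)$ with finite dimensional image such that
\begin{enumerate}
\item[$(1)$] for every projection $e\in A$,
$$
L\cdot\big(\rank\phi(e)-\rank\psi(e)\big)<\rank\psi(e)
$$
in each coordinate where $\rank\phi(e)\ne0$, and both sides vanish in the other coordinates;
\item[$(2)$] $\|q\phi(g)-\phi(g)q\|<4/J$ for all $g\in G$;
\item[$(3)$] $\|\phi(g)-(q\phi(g)q\oplus\psi(g))\|<4/J$ for all $g\in G$.
\end{enumerate}
\end{theorem}

Liu's theorem is the case in which $\phi$ is unital, $F_2'$ has one block, and the tolerance is $1/6$. See Remark \ref{wording} for the differences in wording.

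\begin{proof}
Write $A=A(F_1,F_2,\varphi_0,\varphi_1)$. Choose an integer $K\ge2$ such that $\|f(t)-f(t')\|<2/J$ whenever $(f,a)\in G$ and $|t-t'|\le1/K$. Set
$$
N=L+2,\qquad \eta=\frac1{3KN}.
$$
Since $\eta$ does not depend on $B$, we can treat the minimal blocks of $B$ separately. So assume that $B$ is minimal, and let $\rho$ be as in \ref{rk}.

\medskip
\emph{Step 1: Choice of the gaps.}
For $c=0,\dots,N-1$, let $U_c$ be the union of the open intervals
$$
\big(3k\eta,\,3(k+1)\eta\big),\qquad 0\le k<KN,\quad k\equiv c \pmod N .
$$
These $N$ sets are disjoint. So for each $i$ we can choose one of them that contains at most the fraction $1/N$ of the points of $\Sp(\rho\phi)\cap(0,1)_i$. Call its components the \emph{gaps} of $[0,1]_i$.

Each interval $[\frac rK,\frac{r+1}K]$ contains exactly one gap. The complement of the gaps therefore consists of closed intervals $V_0^i,\dots,V_K^i$ with $\frac rK\in V_r^i$; the first or the last may be a single point. Define central elements of $C([0,1],F_2)$ by
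$$
u_r(t,i)=u_{V_r^i}(t)\,1_{l_i},\qquad 0\le r\le K .
$$
We have $u_0(0)=u_K(1)=1$, and $u_ru_{r'}=0$ for $r\ne r'$ because the gaps have length $3\eta$.

Let $\kappa_i:[0,1]\to[0,1]$ be the continuous function that equals $\frac rK$ on the support of $u_{V_r^i}$ and is affine on the middle third of each gap. It fixes $0$ and $1$, and it maps each $[\frac rK,\frac{r+1}K]$ into itself. Hence
$$
\lambda(f,a)=(\tilde f,a),\qquad \tilde f(t,i)=f(\kappa_i(t),i),
$$
defines a unital homomorphism $\lambda:A\to A$, and $\|g-\lambda(g)\|<2/J$ for $g\in G$.

\medskip
\emph{Step 2: Construction of $\psi$ and $q$.}
Let $D=F_1\oplus F_2\oplus\dots\oplus F_2$, with $K-1$ copies of $F_2$. For $d=(a,d_1,\dots,d_{K-1})\in D$, put $d_0=\varphi_0(a)$ and $d_K=\varphi_1(a)$. Define a unital homomorphism $\pi:A\to D$ and a $*$-preserving linear map $\sigma:D\to A$ by
$$
\pi(f,a)=\big(a,f(\tfrac1K),\dots,f(\tfrac{K-1}K)\big),\qquad
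\sigma(d)=\Big(\sum_{r=0}^Ku_rd_r,\ a\Big).
$$
Note that $\pi(f,a)_r=f(\frac rK)$ for all $r$, including $0$ and $K$. Since the $u_r$ are central and orthogonal, and $\tilde fu_r=f(\frac rK)u_r$, we have
\begin{equation}\label{rel}
\sigma(d)\sigma(d')=\sigma(1)\sigma(dd'),\qquad
\lambda(g)\sigma(d)=\sigma(\pi(g)d)
\end{equation}
for all $d,d'\in D$ and $g\in A$.

Let $E_{ss'}^w$ be the standard matrix units of $D$, where $w$ runs over its simple summands, and put $h_w=\sigma(E_{11}^w)$. Then $h_w\in H(\eta)$. Indeed, for a summand of $F_1$ it is the test function of type 1 with $[0,a_i\eta]=V_0^i$ and $[b_i\eta,1]=V_K^i$. For the $i$th summand of the $r$th copy of $F_2$ it is the test function of type 2 with $X=V_r^i$.

Apply Lemma \ref{key} to $\phi(h_w)$ to obtain $y_w\in B_+$, and put $x_s^w=\phi\sigma(E_{s1}^w)$. The first identity in \eqref{rel} gives
$$
(x_s^w)^*x_{s'}^{w'}=\delta_{ww'}\delta_{ss'}\,\phi(h_w)^2 .
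$$
As $y_w\phi(h_w)^2y_w=y_w$, the elements
$$
\gamma(E_{ss'}^w)=x_s^w\,y_w\,(x_{s'}^w)^*
$$
satisfy the matrix unit relations, and so define a homomorphism $\gamma:D\to B$. Set
$$
\psi=\gamma\circ\pi,\qquad q=1-\gamma(1).
$$
Then $\psi:A\to(1-q)B(1-q)$ is unital and has finite dimensional image.

Let $\pi_w(g)$ be the component of $\pi(g)$ in the summand $w$. The second identity in \eqref{rel} gives $\phi\lambda(g)\,x_s^w=\sum_k\pi_w(g)_{ks}\,x_k^w$. Multiply on the right by $y_w(x_s^w)^*$ and sum over $s$ and $w$. This gives the first equality below, and the second follows by taking adjoints:
\begin{equation}\label{exact}
\phi\lambda(g)\,(1-q)=\psi(g)=(1-q)\,\phi\lambda(g),\qquad g\in A .
\end{equation}
In particular $1-q\le\phi(1)$. For $g\in G$, put $z=\phi(g-\lambda(g))$. By \eqref{exact},
$$
q\phi(g)-\phi(g)q=qz-zq,\qquad \phi(g)-q\phi(g)q-\psi(g)=z-qzq .
$$
Since $\|z\|<2/J$, this proves (2) and (3).

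\medskip
\emph{Step 3: The rank estimate.}
Let $e\in A$ be a projection, and put $n_w=\rank\pi_w(e)$. Every homomorphism $\mu:D\to M_n$ satisfies
\begin{equation}\label{count}
\rank\mu(\pi(e))=\sum_wn_w\rank\mu(E_{11}^w).
\end{equation}
Suppose that $\xi\in\Sp(A)$ lies in no gap. Then $d\mapsto\sigma(d)(\xi)$ is a homomorphism: its value is $a(\theta_j)$ if $\xi=\theta_j$, and the $i$th component of $d_r$ if $\xi\in V_r^i$. It sends $\pi(e)$ to $e(\theta_j)$ or $e(\frac rK,i)$ respectively, which has the same rank as $e(\xi)$. So \eqref{count} gives
$$
\rank e(\xi)=\sum_wn_w\,\nu(h_w(\xi)).
$$

Let $S$ consist of the points of $\Sp(\rho\phi)$ that lie in no gap, with their multiplicities. Apply \eqref{count} to $\rho\gamma$, and then Lemma \ref{key} to $\gamma(E_{11}^w)=\phi(h_w)y_w\phi(h_w)$. We obtain
\begin{align*}
\rank\psi(e)&\ge\sum_wn_w\,\nu(\rho\phi(h_w))\ge\sum_{\xi\in S}\sum_wn_w\,\nu(h_w(\xi))\\
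&=\sum_{\xi\in S}\rank e(\xi)\ge\Big(1-\frac1N\Big)\rank\phi(e).
\end{align*}
The last inequality holds because $\rank e(\xi)$ is constant on each $(0,1)_i$, while $S$ omits at most the fraction $1/N$ of the points there and omits no $\theta_j$.

On the other hand, $\psi(e)\le\phi\lambda(e)$ by \eqref{exact}, and $\lambda(e)$ has the same rank as $e$ at every point of $\Sp(A)$. Altogether,
$$
\frac{L+1}{L+2}\,\rank\phi(e)\le\rank\psi(e)\le\rank\phi(e).
$$
Since $\frac{L+1}{L+2}>\frac L{L+1}$, this proves (1).
\end{proof}

\begin{remark}\label{sharp}
The tolerance $1/2$ cannot be increased. Every positive contraction is at distance at most $1/2$ from the scalar $1/2$, so a larger tolerance would admit the identity map of $C[0,1]$. This algebra has no nontrivial projections. Thus (1) forces $q=0$, the map $\psi$ takes scalar values, and (3) fails for $g(t)=t$ and $J=8$.
\end{remark}

\begin{remark}\label{wording}
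Our statement spells out three conventions that are implicit in \cite[Theorem 3.3]{Liu}. The theorem is false without any one of them.

(a) The strict inequality in (1) has to exclude the trivial case; consider $e=0$.

(b) In \cite{Liu} the difference of ranks in (1) is written $\rank(\phi(e)-\psi(e))$. As $\phi(e)-\psi(e)$ need not be a projection, this means the rank of the class $[\phi(e)]-[\psi(e)]$. In our construction it is the rank of the projection $\phi\lambda(e)-\psi(e)$.

It cannot mean the pointwise rank of the matrix $\phi(e)-\psi(e)$. Take $A=B=C([0,1],M_2)$ and $\phi(f)(t)=f(\delta t)$ with $0<\delta<\eta/6$, so that $\|\phi(h)-h(0)\|<1/6$ for $h\in H(\eta)$. For $L=2$, that reading would force $\phi(e)=\psi(e)$ for all projections $e$. Projections generate $A$, so $\phi$ would have finite dimensional image, which it does not.

(c) The approximating elements with finite spectrum are self-adjoint. This is how they are used in formula $(*)$ of Liu's proof, and how the hypothesis is stated in \cite{ALZ}. To see that it matters, recall that the distance from the Hermitian $n\times n$ matrices of norm one to the nilpotent matrices tends to $0$ as $n\to\infty$ (see \cite{H}). By squaring we get positive $T_n$ of norm one and nilpotent $Z_n$ with $\|T_n-Z_n\|\to0$. Put
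$$
B_n=\{f\in C([0,1],M_n):f(0)\in\mathbb C1\},
$$
and define $\phi_n:C[0,1]\to B_n$ by $\phi_n(f)(t)=f(tT_n)$. Fix $\eta$. For $h\in H(\eta)$, choose a polynomial $Q$ within $1/12$ of $h$ on $[0,1]$. For large $n$, the element $\phi_n(h)$ is within $1/6$ of $t\mapsto Q(tZ_n)$, whose spectrum is $\{Q(0)\}$. But $B_n$ has no nontrivial projections, so the conclusion fails as in Remark \ref{sharp}.
\end{remark}

The statement for inductive limits \cite[Corollary 3.6]{Liu} follows in the usual way.

\begin{corollary}
Suppose that $A=\varinjlim(A_n,\phi_{m,n})$ has real rank zero, with every $A_n\in\mathcal C$. Let $G\subset A_m$ be finite and let $\varepsilon,L>0$. Then there are $n\ge m$, orthogonal projections $q_1,q_2\in A_n$ with $q_1+q_2=\phi_{m,n}(1)$, and a unital homomorphism $\psi:A_m\to q_2A_nq_2$ with finite dimensional image such that
\begin{enumerate}
\item[$(1)$] $\rank q_2\ge L\cdot\rank q_1$;
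\item[$(2)$] $\|q_1\phi_{m,n}(g)-\phi_{m,n}(g)q_1\|<\varepsilon$ for all $g\in G$;
\item[$(3)$] $\|\phi_{m,n}(g)-(q_1\phi_{m,n}(g)q_1\oplus\psi(g))\|<\varepsilon$ for all $g\in G$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $L$ is an integer. Choose an integer $J\ge4/\varepsilon$, and take $\eta$ from Theorem \ref{dc}. The image in $A$ of each $h\in H(\eta)$ can be approximated by real linear combinations of orthogonal projections. Finitely many orthogonal projections in $A$ can in turn be approximated by images of orthogonal projections from some $A_n$. Since $H(\eta)$ is finite, $\phi_{m,n}(H(\eta))\subset_{1/2}\FS(A_n)$ for large $n$.

Apply the theorem to $\phi_{m,n}$, and put $q_2=1-q$ and $q_1=\phi_{m,n}(1)-q_2$. Taking $e=1$ gives (1). Conditions (2) and (3) hold because $q-q_1=1-\phi_{m,n}(1)$ annihilates the image of $\phi_{m,n}$.
\end{proof}

\begin{thebibliography}{99}

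\bibitem{AELL} Q. An, G. A. Elliott, Z. Li and Z. Liu, \emph{On the classification of $\C^*$-algebras of real rank zero, V}, arXiv:1811.06758.

\bibitem{ALZ} Q. An, Z. Liu and Y. Zhang, \emph{On the classification of certain real rank zero $\C^*$-algebras}, arXiv:1902.00124.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$\C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991), 131--149.

\bibitem{DG} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous $\C^*$-algebras of real rank zero}, Geom. Funct. Anal. 7 (1997), 646--711.

\bibitem{DNNP} M. Dadarlat, G. Nagy, A. N\'emethi and C. Pasnicu, \emph{Reduction of topological stable rank in inductive limits of $\C^*$-algebras}, Pacific J. Math. 153 (1992), 267--276.

\bibitem{Ell1} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

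\bibitem{Ell2} G. A. Elliott, \emph{On the classification of $\C^*$-algebras of real rank zero}, J. Reine Angew. Math. 443 (1993), 179--219.

\bibitem{EG} G. A. Elliott and G. Gong, \emph{On the classification of $\C^*$-algebras of real rank zero, II}, Ann. of Math. 144 (1996), 497--610.

\bibitem{EGLP} G. A. Elliott, G. Gong, H. Lin and C. Pasnicu, \emph{Abelian $\C^*$-subalgebras of $\C^*$-algebras of real rank zero and inductive limit $\C^*$-algebras}, Duke Math. J. 85 (1996), 511--554.

\bibitem{ET} G. A. Elliott and K. Thomsen, \emph{The state space of the $K_0$-group of a simple separable $\C^*$-algebra}, Geom. Funct. Anal. 4 (1994), 522--538.

\bibitem{H} D. Hadwin, \emph{Triangular truncation and normal limits of nilpotent operators}, Proc. Amer. Math. Soc. 123 (1995), 1741--1745.

\bibitem{Liu} Z. Liu, \emph{A decomposition theorem for real rank zero inductive limits of 1-dimensional non-commutative CW complexes}, arXiv:1709.03684. Numbering refers to the 2017 preprint.

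\bibitem{R} M. R{\o}rdam, \emph{On the structure of simple $\C^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992), 255--269.

\bibitem{W} W. Winter, \emph{On topologically finite-dimensional simple $\C^*$-algebras}, Math. Ann. 332 (2005), 843--878; arXiv:math/0311501.

\end{thebibliography}

\end{document}
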